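\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W_2}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}[1]{\textbf{(#1)}}

\title{Exit-times of nonlinear diffusions without contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the small-noise exit-time of McKean--Vlasov diffusions with a memory kernel and a possibly degenerate noise. Chaudru de Raynal, Duong, Monmarch\'e, Toma\v sevi\'c and Tugaut proved a Kramers' law for these processes under a global contraction condition, which makes the zero-noise law converge to a Dirac mass. We remove this condition. Assuming boundedness and local stability of the zero-noise trajectories, we bound the exit exponent, below the depth of the wells, by two variational quantities attached to the zero-noise limit set. When this set is minimal, they coincide except for exceptional domains. This gives Kramers' law near stable equilibria with one or several clusters, and along limit cycles and quasi-periodic attractors. Without minimality the law can fail, and both bounds can be attained. For slowly forgetting kernels we also obtain Kramers' law for transitions between wells, with a barrier that repulsion can make arbitrarily small.
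\end{abstract}

\section{Introduction and main results}

\subsection{Motivations}

At low temperature, a Langevin sampler stays near a local minimum of its potential for an exponentially long time. Adaptive methods shorten this time by pushing the process away from the regions it has already explored. In the mean-field limit, the process then interacts with its own law, or with an average of its past laws. A natural measure of the gain is the exponential order of its exit-times.

This order is computed in \cite[Theorem 1.3]{CDMTT} for a large class of such processes, under a global contraction condition. The condition has three consequences. The landscape has a single well. The repulsion is weak: in the quadratic example of \cite{CDMTT}, it cannot divide the exponent by two. Finally, the zero-noise law converges to a Dirac mass. The last property fails when a strong repulsion splits the mass into clusters, or when the population oscillates. We ask what remains of Kramers' law once the contraction is dropped.

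\subsection{Framework and strategy}

Let $M$ be a $d\times d$ matrix, possibly singular, and let $F(x,\mu)=a(x)+b(x,\mu)$ be a drift on $\R^d\times\mathcal P_2(\R^d)$. Let $R(t,\cdot)$ be a probability measure on $[0,t]$ that depends measurably on $t$. Given $X_0\sim m_0$, consider
\begin{equation}\label{eq:X}
\dd X^\sigma_t=F(X^\sigma_t,\mu^\sigma_t)\,\dd t+\sigma M\dd B_t,\qquad
\mu^\sigma_t=\int_0^t m^\sigma_s\,R(t,\dd s),\qquad m^\sigma_t=\mathcal L(X^\sigma_t).
\end{equation}
The classical McKean--Vlasov diffusion corresponds to $R(t,\cdot)=\delta_t$. We write $\PP_x$ for the law given $X_0=x$; the flow $\mu^\sigma$ is not affected by this conditioning. For an open set $\D\subsetneq\R^d$, put
\[
\tau_\sigma=\inf\{t\ge0: X^\sigma_t\notin\D\},\qquad \ep=\sigma^2/2 .
\]
Kramers' law holds with exponent $H$ if $\ep\log\tau_\sigma\to H$ in probability as $\sigma\to0$.

The contraction condition of \cite{CDMTT} is
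\begin{equation}\label{eq:C}
(x-y)\cdot\big(F(x,\mu)-F(y,\nu)\big)\le-\rho|x-y|^2+\kappa\W^2(\mu,\nu),\qquad 0\le\kappa<\rho .
\end{equation}
It allows one to couple $X^\sigma$, for all times, with one fixed linear diffusion. This method is not suited to an oscillating law, since the noise may shift the phase and the shift accumulates.

We compare $X^\sigma$ instead with the noiseless trajectory driven by the \emph{same} flow $\mu^\sigma$. As long as the two are close in $L^2$, the flow $\mu^\sigma$ almost solves the zero-noise equation, so it stays near the zero-noise limit set. Near this set, a large deviation argument shows that the two are indeed close at each given time. This loop can be closed up to the exponential time at which mass starts to leave its well.

\subsection{Assumptions and main results}

The first group of assumptions, \A{A}, concerns the data.
\begin{itemize}
\item[\A{A1}] The field $a$ is locally Lipschitz with $(x-y)\cdot(a(x)-a(y))\le L|x-y|^2$, and $b$ is $L$-Lipschitz in each variable.
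\item[\A{A2}] There are a positive definite matrix $Q$ and $C>0$ with $Qx\cdot F(x,\delta_0)\le C-|x|^2$. The law $m_0$ has a finite fourth moment.
\item[\A{A3}] For all $s\ge0$, $R(t,[0,s])\to0$ as $t\to\infty$.
\end{itemize}

The second group, \A{S}, involves only the zero-noise dynamics. For a measurable, locally bounded $\nu:\R_+\to\mathcal P_2(\R^d)$, let $Z^\nu_t(x)$ solve $\dot Z=F(Z,\nu_t)$ with $Z_0=x$. The \emph{defect} of $\nu$ is
\[
\Delta_t(\nu)=\W\Big(\nu_t,\int_0^t\mathcal L\big(Z^\nu_s(X_0)\big)R(t,\dd s)\Big),
\]
and $\nu$ is an \emph{$\eta$-solution} if $\Delta_t(\nu)\le\eta$ for all $t$. The only $0$-solution is $\mu^0$, and we write $X^0_t(x)=Z^{\mu^0}_t(x)$.
\begin{itemize}
\item[\A{S1}] There are $\eta_0,N>0$ such that $\sup_t\W(\nu_t,\delta_0)\le N$ for all $\eta_0$-solutions $\nu$.
\end{itemize}

Let $\mathcal F$ be the set of measurable fields $f(t,x)$ on $\R_+\times\R^d$ such that $f-F(\cdot,\delta_0)$ is bounded by $LN$ and $2L$-Lipschitz in $x$. Say that $f_n\to f$ if $\int_0^tf_n(s,x)\dd s\to\int_0^tf(s,x)\dd s$ for all $t,x$. By the Arzel\`a--Ascoli theorem applied to these primitives, $\mathcal F$ is compact and metrizable (fields that agree for almost every $t$ are identified).

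A \emph{state} is a pair $\omega=(z_0,f)\in\R^d\times\mathcal F$. Given a state, a point $y$ and a control $u\in L^2(\R_+,\R^d)$, define
\[
\dot\phi^{y,u}_t=f(t,\phi^{y,u}_t)+Mu_t,\quad\phi_0^{y,u}=y,\qquad z=\phi^{z_0,0},\qquad I(u)=\frac14\int_0^\infty|u_t|^2\dd t .
\]
We call $I(u)$ the cost. The shift is $\Theta_s\omega=(z_s,f(s+\cdot,\cdot))$. To an $\eta_0$-solution $\nu$ and a point $x$ we attach the state $\omega^{\nu,x}=(x,F(\cdot,\nu_\cdot))$. For $0<\eta\le\eta_0$, set
\[
\Omega^\eta_x=\bigcap_{n\ge1}\overline{\Big\{\Theta_t\omega^{\nu,x}:\ t\ge n,\ \nu\text{ an $\eta$-solution},\ \sup_{s\le n}\W(\nu_s,\mu^0_s)\le1/n\Big\}} .
\]
Fix a Borel set $G$ with $m_0(G)=1$, and define the \emph{limit sets}
\[
\Omega_x=\bigcap_{\eta}\Omega_x^\eta,\qquad \Omega^\eta=\overline{\bigcup_{x\in G}\Omega^\eta_x},\qquad\Omega=\bigcap_\eta\Omega^\eta .
\]
By Lemma~\ref{lem:basic} below, they are nonempty, compact and forward invariant under the shift.
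\begin{itemize}
\item[\A{S2}] There are $r_0,c_0>0$ and $C_0\ge1$ such that, for every $\omega\in\Omega^{\eta_0}$, any two paths $\phi^{y,u}$, $\phi^{y',u}$ that stay within $r_0$ of $z$ on $[0,t]$ satisfy
\begin{equation}\label{eq:S2}
|\phi^{y,u}_t-\phi^{y',u}_t|\le C_0e^{-c_0t}|y-y'| .
\end{equation}
\end{itemize}
Thus a single particle is locally stable when the law is prescribed. The law itself need not converge, and the interaction need not be small.

We now define the exponents. The \emph{depth} $H_*\in[0,\infty]$ is the supremum of the $h\ge0$ for which there is $r>0$ such that
\[
\omega\in\Omega,\quad|y-z_0|\le r,\quad I(u)\le h\qquad\Longrightarrow\qquad|\phi^{y,u}_t-z_t|\underset{t\to\infty}\longrightarrow0 .
\]
For $E\subset\R^d$, let $V(\omega,y;E)$ be the infimum of $I(u)$ over the controls for which $\phi^{y,u}$ visits $E$, and let $V(\omega;E)=V(\omega,z_0;E)$. With $E_\xi=\{y:\dist(y,\D^c)<\xi\}$, set
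\[
H_-(x)=\lim_{\xi\downarrow0}\inf_{\omega\in\Omega_x}V(\omega;E_\xi),\quad
H_+(x)=\sup_{\omega\in\Omega_x}V(\omega;\overline\D^c),\quad
\widehat H(x)=\sup_{\omega\in\Omega_x,\,y\in\R^d}V(\omega,y;\overline\D^c).
\]
Clearly $H_-\le H_+\le\widehat H$.

\begin{thm}\label{th:main}
Assume \A{A} and \A{S}. Then $H_*>0$, and for every open $\D\subsetneq\R^d$ and every $x\in G$ the following hold as $\sigma\to0$.
\begin{enumerate}
\item If $X^0_t(x)\in\D$ for all $t\ge0$, then $\PP_x(\tau_\sigma\ge e^{h/\ep})\to1$ for all $h<\min(H_-(x),H_*)$.
\item If $H_+(x)<H_*$, then $\PP_x(\tau_\sigma\le e^{h/\ep})\to1$ for all $h>H_+(x)$.
\item Suppose that $R(t,[t^\theta,t])\to0$ as $t\to\infty$, for some $\theta\in(0,1)$. If $\widehat H(x)<H_*/\theta$, then $\PP_x(\tau_\sigma\le e^{h/\ep})\to1$ for all $h>\widehat H(x)$.
\end{enumerate}
\end{thm}

The domain need not be bounded, smooth or invariant, and no controllability is assumed. Recall that $\Omega_x$ is \emph{minimal} if each of its forward orbits is dense in it.

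\begin{cor}\label{cor:Kramers}
Assume moreover that $\Omega_x$ is minimal. Then $H_-(x)=H_+(x)=:H$ in each of the following cases:
\begin{enumerate}
\item $M$ is invertible and $\D$ is the interior of its closure;
\item $M$ is arbitrary, $\D=\{\psi<r\}$ with $\psi$ uniformly continuous, and $r$ avoids a countable set (which depends on $\psi$ and $\Omega_x$).
\end{enumerate}
If in addition $H<H_*$ and $X^0(x)$ stays in $\D$, then Kramers' law holds under $\PP_x$ with exponent $H$.
\end{cor}

These results contain \cite[Theorem 1.3]{CDMTT}; see Section~\ref{sec:contractive}. The next two theorems check \A{S} and identify the limit sets in two other situations.

Consider first $m_\infty=\sum_{i=1}^kp_i\delta_{\lambda_i}$, with distinct $\lambda_i$, weights $p_i>0$ and $F(\lambda_i,m_\infty)=0$. Suppose that there are matrices $\sB_{ij}$ with
\begin{equation}\label{eq:diff}
F\Big(\lambda_i,\sum_jp_j\nu^j\Big)=\sum_j\sB_{ij}\int(y-\lambda_j)\,\nu^j(\dd y)+o\Big(\max_j\W(\nu^j,\delta_{\lambda_j})\Big).
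\end{equation}
This holds if $b(x,\mu)=\int K(x,y)\mu(\dd y)$ with $K$ Lipschitz and $\mathcal C^1$. Put $\sA_i=\nabla_xF(\lambda_i,m_\infty)$, $\sA=\operatorname{diag}(\sA_i)$ and $\sB=(\sB_{ij})$. Linear stability means the following.
\begin{itemize}
\item[\A{L}] The matrix $\sA$ is Hurwitz, and there is $C$ such that the solutions of
\begin{equation}\label{eq:L}
\dot y_t=\sA y_t+\sB\int_0^ty_sR(t,\dd s)+e_t,\qquad y_0=0,
\end{equation}
satisfy $\sup_{[0,t]}|y|\le C\sup_{[0,t]}|e|$ for all $t$ and all measurable $e$.
\end{itemize}
For the classical kernel, \A{L} says that $\sA$ and $\sA+\sB$ are Hurwitz. Other kernels are treated in Proposition~\ref{prop:L}.

\begin{thm}\label{th:eq}
Assume \A{A}, that $\nabla_xF$ exists and is continuous, \eqref{eq:diff}, \A{L}, and $\W(m^0_t,m_\infty)\to0$. Let $G_i=\{x:X^0_t(x)\to\lambda_i\}$. Then $m_0(G_i)=p_i$, Assumption \A{S} holds with $G=\bigcup_iG_i$, and $\Omega_x$ is the single state $(\lambda_i,F(\cdot,m_\infty))$ for $x\in G_i$.
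\end{thm}

\begin{thm}\label{th:osc}
Assume \A{A}, that $\nabla_xF$ exists and is continuous, and $R(t,\cdot)=\delta_t$. Let $\Lambda$ be a compact, invariant, asymptotically stable set of $\dot z=F(z,\delta_z)$. Suppose that the equation $\dot v=\nabla_xF(z_t,\delta_{z_t})v$ is exponentially stable, uniformly over the orbits $z$ in $\Lambda$, and that $\inf_{y\in\Lambda}\W(m^0_t,\delta_y)\to0$. Then \A{S} holds with $G=\{x:\W(m_t^0,\delta_{X^0_t(x)})\to0\}$, and
\[
\Omega\subset\widetilde\Lambda:=\big\{(z_0,F(\cdot,\delta_{z_\cdot})):\ z\text{ an orbit in }\Lambda\big\}.
\]
If $\Lambda$ is minimal, for instance a limit cycle or a quasi-periodic torus, then $\Omega_x=\widetilde\Lambda$ is minimal for all $x\in G$.
\end{thm}

One could hope that Kramers' law holds as soon as $F(\cdot,\mu)$ is contracting for each fixed $\mu$. This is false, and the bounds of Theorem~\ref{th:main} cannot be improved in general.

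\begin{prop}\label{prop:counter}
Let $M$ be the identity and $\D=\{x:x_1>-2\}$. In each of the following settings there is a Dirac initial law such that $X^0$ stays in $\D$ and $\ep\log\tau_\sigma$ has two different limits in probability along two sequences $\sigma\to0$.
\begin{enumerate}
\item $d=1$, $F(x,\mu)=-x-\int y\,\mu(\dd y)$, and $R$ is a suitable kernel satisfying \A{A3}. Here the inequality \eqref{eq:C} holds with $\kappa=\rho$.
\item $d=2$, $R(t,\cdot)=\delta_t$, and $F$ is a suitable smooth drift with $\nabla_xF=-\mathrm{Id}$ that satisfies the assumptions of Theorem~\ref{th:osc}. Here the two limits are exactly $H_-$ and $H_+$.
\end{enumerate}
\end{prop}

\paragraph{Related works}
Kramers' law for McKean--Vlasov diffusions was first proved in convex settings \cite{HIP,EJP,ECP}. Repulsion, memory and degenerate noise were introduced in \cite{CDMTT}. Aleksian and Tugaut \cite{AT} removed convexity for gradient drifts, with $M$ the identity, no memory, and a deterministic initial point attracted by a nondegenerate minimum. They list degenerate noise and saddle points on the boundary among the open extensions. Aleksian and Villeneuve \cite{AV} treat non-gradient drifts and a multiplicative elliptic noise, without memory. Their process starts at the equilibrium, and the dependence on the law is dominated by the local contraction rate. A finite kinetic particle system is studied in \cite{AJT}.

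In all these results for nonlinear diffusions, the law stays near one fixed Dirac mass. Time-periodic laws have been known since \cite{Sch}, but we know of no exit-time result for them. The case of two clusters is raised as a possibility in \cite[Section 1.4]{CDMTT}.

Several of our tools are borrowed. Controlling the law up to the first time it leaves a neighbourhood is the method of \cite{AT,AV}, and the parallel coupling comes from \cite{ECP,CDMTT}. The topology on $\mathcal F$ is Artstein's \cite{Art}. Limit sets of approximate solutions are in the spirit of \cite{BH}.

\paragraph{Organization of the paper}
Section~\ref{sec:discussion} gives examples and says what is left open. Theorem~\ref{th:main} and Corollary~\ref{cor:Kramers} are proved in Section~\ref{sec:proofs}. The other statements concern particular models and are proved in Section~\ref{sec:appli}.

\subsection{First examples and discussion}\label{sec:discussion}

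\emph{Langevin diffusions.} Let $U,W\in\mathcal C^2$ have bounded Hessians, with $W$ even. Consider the force $-\nabla U+\nabla W*\mu$, in the overdamped dynamics or in the kinetic one with any friction, and assume \A{A2}. Let $\lambda$ be a nondegenerate local minimum of both $U$ and $U_\lambda=U-W(\cdot-\lambda)$. Then \A{L} holds for the classical kernel and for the averaging kernels
\begin{equation}\label{eq:w}
R(t,\dd s)=\frac{w(s)\,\dd s}{\int_0^tw},\qquad w>0\text{ continuous and nonincreasing},\quad\int_0^\infty w=\infty .
\end{equation}
For $U=\rho|x|^2/2$ and $W=\alpha|x|^2$, this covers the whole range $\alpha<\rho/2$ in which $U_\lambda$ is confining, instead of $\alpha<\rho/4$ in \cite{CDMTT}. The first part of Proposition~\ref{prop:counter} is this model with $\alpha=\rho/4$. So the constant of \cite{CDMTT} is sharp if all kernels are allowed.

The third part of Theorem~\ref{th:main} reaches actual transitions, which \cite{CDMTT} names as the final goal. Let $U(q)=(q^2-1)^2/4$ on $[-3,3]$, extended with constant second derivative. Let $W(q)=\alpha q^2$ with $0<\alpha<1$, and $\lambda=-1$. The other critical points of $U_\lambda$ are $q_\pm=(1\pm\sqrt{1+8\alpha})/2$.

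\begin{cor}\label{cor:dw}
Start the overdamped or the kinetic process at rest at $-1$. Let $\tau_\sigma$ be the first time its position reaches $c$.
\begin{enumerate}
\item If $-1<c<q_-$ and $R$ is the classical kernel or of the form \eqref{eq:w}, then Kramers' law holds with exponent $U_\lambda(c)-U_\lambda(-1)$.
\item If $q_-\le c<q_+$, for instance $c=1$, and $w(s)=1/((e+s)\log(e+s))$, then Kramers' law holds with exponent $H(\alpha)=U_\lambda(q_-)-U_\lambda(-1)$.
\end{enumerate}
\end{cor}

The barrier $H(\alpha)$ decreases from $1/4$ to $0$ as $\alpha$ goes from $0$ to $1$.

\medskip
\emph{Clusters.} In the overdamped case with the classical kernel, take $U=x^2/2$ and $W=-\alpha e^{-x^2/2}$ on $\R$. For $\alpha>1$, the origin is a local maximum of $U_0$. The measure $\frac12(\delta_{-c}+\delta_c)$ with $2c^2=\log\alpha$ is stationary. One finds $\sA_i=(\alpha-1-2\log\alpha)/2$, and $\sA+\sB$ has eigenvalues $-1$ and $-2\log\alpha$. Hence \A{L} holds for $1<\alpha\le3$.

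\medskip
\emph{Oscillators.} Let $g\in\mathcal C^1$ be Lipschitz with an attracting limit cycle, and let $F(x,\mu)=g(x)+k(\int y\,\mu(\dd y)-x)$ with $k>\|\nabla g\|_\infty$. Theorem~\ref{th:osc} applies to any Dirac initial law in the basin of the cycle. Since $F(\cdot,\mu)$ is globally contracting, $H_*=\infty$. The exponent is the exit cost from the cycle $z$ for the time-periodic drift $g(x)+k(z_t-x)$.

\medskip
Some questions remain. For the classical kernel, we obtain no upper bound when $H_+\ge H_*$. In this regime the mass that has left its well changes the drift, and the two-state example in \cite[Section 1.4]{CDMTT} indicates that Kramers' law should not be expected. For a chaotic attractor we obtain the two bounds, but we do not identify the exponent for typical initial data. Multiplicative noise, allowed in \cite{AV}, is not treated.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:prelim} gathers elementary estimates. Section~\ref{sec:coupling} studies controlled paths of cost less than $H_*$. Section~\ref{sec:lownoise} transfers this to the diffusion and controls $\mu^\sigma$ for exponentially long times. The proof is completed in Section~\ref{sec:final}. Throughout, $\sigma\le1$.

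\subsection{Preliminary estimates}\label{sec:prelim}

We use the convexity inequality
\begin{equation}\label{eq:convex}
\W^2\Big(\int m_sR(t,\dd s),\int m'_sR(t,\dd s)\Big)\le\int\W^2(m_s,m'_s)R(t,\dd s).
\end{equation}
By \A{A1} and Gr\"onwall's lemma, for $t\le T$,
\begin{equation}\label{eq:Zlip}
|Z^\nu_t(x)-Z^{\nu'}_t(x)|\le C_T\int_0^t\W(\nu_s,\nu'_s)\,\dd s .
\end{equation}
The same bound holds for the corresponding diffusions, driven by one Brownian motion. Picard iteration then gives the well-posedness of \eqref{eq:X}. It also shows that a flow $\nu$ given on $[0,S]$ can be continued with zero defect on $(S,\infty)$. Gr\"onwall's lemma again gives
\begin{equation}\label{eq:finite}
\sup_{t\le T}\W(\nu_t,\mu^0_t)\le C_T\sup_{t\le T}\Delta_t(\nu).
\end{equation}
Set $D_t=\|X^\sigma_t-Z^{\mu^\sigma}_t(X_0)\|_{L^2}$. By \eqref{eq:convex} and It\^o's formula,
\begin{equation}\label{eq:D}
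\Delta_t(\mu^\sigma)^2\le\int_0^tD_s^2\,R(t,\dd s),\qquad\sup_{t\le T}D_t\le C_T\sigma .
\end{equation}
In particular, $\mu^\sigma\to\mu^0$ locally uniformly in time.

The next lemma does not use \A{S}. The number $N$ in the definition of $\mathcal F$ may be arbitrary, and the constants depend on $N$ but not on $f\in\mathcal F$.

\begin{lem}\label{lem:basic}
Assume \A{A}.
\begin{enumerate}
\item There is $L'$ such that $|\phi^{y,u}_t-\phi^{y',u'}_t|\le e^{L't}\big(|y-y'|+L'\sqrt t\,\|u-u'\|_{L^2(0,t)}\big)$.
\item We have $|\phi^{y,u}_t|^2\le C(1+e^{-ct}|y|^2+I(u))$. The solution of $\dd Y=f(t,Y)\dd t+\sigma M\dd B$ satisfies $\sup_t\E|Y_t|^4\le C(1+\E|Y_0|^4)$.
\item The map $(y,f,u)\mapsto\phi^{y,u}\in\mathcal C([0,T])$ is continuous when $\{I\le h\}$ carries the weak topology, for which it is compact.
\item Given $T,h,\xi$ and a bounded set of starting points $y$, there is $\zeta>0$ with the following property. If $Y_0=y$, $I(u)\le h$ and $\sup_{t\le T}|\sigma B_t-\int_0^tu|\le\zeta$, then $\sup_{t\le T}|Y_t-\phi^{y,u}_t|\le\xi$.
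\end{enumerate}
\end{lem}

\begin{proof}
The first point follows from the one-sided Lipschitz bound. For the second, note that $Qx\cdot f(t,x)\le C-|x|^2/2$. Differentiate $\phi\cdot Q\phi$, and apply It\^o's formula to $(Y\cdot QY)^2$.

For the third, let $(y_n,f_n,u_n)\to(y,f,u)$. The paths $\phi^n$ are bounded and equicontinuous; let $\phi$ be a limit point. The $f_n$ are locally Lipschitz in $x$, uniformly in $n$ and $t$. Approximating $\phi$ by step functions, we get $\int_0^tf_n(s,\phi^n_s)\dd s\to\int_0^tf(s,\phi_s)\dd s$. So $\phi=\phi^{y,u}$ by uniqueness.

The last point is Gr\"onwall's lemma, applied until the distance reaches $1$.
\end{proof}

In particular, $t\mapsto D_t$ is continuous, because the fourth moments are locally bounded.

Our only large deviation input is Schilder's theorem, in the form of \cite[Chapter 3, Theorems 2.1 and 2.2]{FW}. Let $\mathcal K_h\subset\mathcal C([0,T])$ be the set of primitives of controls of cost at most $h$. For $\zeta,\delta>0$ and $\sigma$ small enough,
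\begin{equation}\label{eq:Schilder}
\PP\big(\dist(\sigma B,\mathcal K_h)\ge\zeta\big)\le e^{-(h-\delta)/\ep},\qquad
\inf_{v\in\mathcal K_h}\PP\big(\|\sigma B-v\|_\infty<\zeta\big)\ge e^{-(h+\delta)/\ep}.
\end{equation}

\subsection{Parallel coupling below the depth}\label{sec:coupling}

Assume \A{A} and \A{S} until the end of Section~\ref{sec:proofs}. Let $r_1=r_0/(2C_0)$, $\omega\in\Omega^{\eta_0}$ and $|y-z_0|\le r_1$. By \A{S2}, the free path $\phi^{y,0}$ never reaches distance $r_0$ from $z$. Together with Lemma~\ref{lem:basic}(1), this gives
\begin{equation}\label{eq:small}
|\phi^{y,u}_t-z_t|\le C_0e^{-c_0t}|y-z_0|+L'e^{L't}\sqrt t\,\|u\|_{L^2(0,t)} .
\end{equation}
Fix an integer $\ell$ with $C_0e^{-c_0\ell}\le1/4$. For each $r\le r_1$, there is then $\iota(r)>0$ with the following property:
\begin{itemize}
\item[$(*)$] if $|y-z_0|\le r$ and the cost on $[0,\ell]$ is at most $\iota(r)$, then $\phi^{y,u}$ stays within $r_0$ of $z$ on $[0,\ell]$, and $|\phi^{y,u}_\ell-z_\ell|\le r/2$.
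\end{itemize}
If $|y-z_0|\le r_1$ and $I(u)\le\iota(r_1)$, the distances $d_k=|\phi^{y,u}_{k\ell}-z_{k\ell}|$ thus stay below $r_1$. By \eqref{eq:small} they satisfy $d_{k+1}\le d_k/4+o(1)$, and so $\phi^{y,u}_t-z_t\to0$. This proves that $H_*>0$.

\begin{lem}\label{lem:return}
Let $0<h<H_*$. There are $r_h\in(0,r_1]$ and $C_h>0$ such that the following hold.
\begin{enumerate}
\item For each $r\in(0,r_h]$ there are an integer $T$ and an open neighbourhood $\mathcal N$ of $\Omega$ with this property: if $\omega\in\mathcal N$, $|y-z_0|\le r$ and $I(u)\le h$, then $|\phi^{y,u}_j-z_j|<r/2$ for some integer $j\in[\ell,T]$.
\item If $\omega\in\Omega$, $|y-z_0|\le r_h$ and $I(u)\le h$, then $\sup_{t\ge0}|\phi^{y,u}_t-\phi^{z_0,u}_t|\le C_h|y-z_0|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r_h\le r_1$ be a radius given by the definition of $H_*$. Consider the sets of triples $(\omega,y-z_0,u)$ such that $|\phi^{y,u}_j-z_j|<r/2$, for integers $j\ge\ell$. They are open, and they cover the compact set $\Omega\times\overline{\mathbb B}(0,r)\times\{I\le h\}$. Finitely many of them suffice, and these still cover when $\Omega$ is replaced by a neighbourhood. This is the first point.

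For the second, take $r=r_h$ and cut $\R_+$ into blocks, each of which begins with $\phi^{y,u}$ within $r$ of $z$. Suppose that a block begins at time $s$. If the cost on $[s,s+\ell]$ is at most $\iota(r)$, the block is $[s,s+\ell]$ and $(*)$ applies. Otherwise the block is $[s,s+j]$, with $j$ given by the first point for $\Theta_s\omega\in\Omega$.

There are at most $n=\lceil h/\iota(r)\rceil$ blocks of the second kind. The same is true for $\phi^{z_0,u}$. Hence both paths are within $r_0$ of $z$, except on at most $2n$ intervals of length at most $T$. We use Lemma~\ref{lem:basic}(1) on these intervals and \A{S2} between them. The result follows with $C_h=C_0^{2n+1}e^{2nL'T}$.
\end{proof}

\subsection{Low noise asymptotics on exponential time scales}\label{sec:lownoise}

A family $(\nu^\sigma)$ of $\eta$-solutions is called \emph{admissible} if $\nu^\sigma\to\mu^0$ locally uniformly as $\sigma\to0$. Given such a family and $x\in G$, write
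\[
Z=Z^{\nu^\sigma}(x),\qquad\omega_t=\Theta_t\omega^{\nu^\sigma,x},\qquad \dd Y_t=F(Y_t,\nu_t^\sigma)\dd t+\sigma M\dd B_t,\quad Y_0=x .
\]
The path $Z$ is bounded uniformly in $\sigma$. On bounded time intervals, $Y$ and $Z$ converge uniformly to $X^0(x)$ in probability.

The limit sets are decreasing intersections of compact sets, which has two consequences. Any neighbourhood of $\Omega$ (resp.\ $\Omega_x$) contains $\Omega^\eta$ (resp.\ $\Omega^\eta_x$) for small $\eta$. Any neighbourhood of $\Omega^\eta_x$ contains $\omega_t$ for all large $t$ and small $\sigma$.

\begin{prop}\label{prop:track}
Let $0<h<H_*$.
\begin{enumerate}
\item There is $\eta>0$ such that, for every admissible family of $\eta$-solutions, every $x\in G$ and every $\xi>0$,
\[
\sup_{t\le e^{h/\ep}}\PP_x(|Y_t-Z_t|>\xi)\underset{\sigma\to0}\longrightarrow0 .
\]
\item Let $x\in G$ be such that $h<H_-(x)$ and $X^0(x)$ stays in $\D$. There is $\eta>0$ such that, for every admissible family of $\eta$-solutions, $Y$ stays in $\D$ on $[0,e^{h/\ep}]$ with probability tending to $1$.
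\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: returns.} Fix $h<h'<H_*$ and $r\le r_{h'}$. Let $T$ and $\mathcal N$ be given by Lemma~\ref{lem:return} for $h'$ and $r$. Choose $\eta\le\eta_0$ with $\Omega^\eta\subset\mathcal N$; this choice does not depend on $x$. Given $x$, choose an integer $k_0$ such that $\omega_t\in\mathcal N$ for $t\ge k_0$ and small $\sigma$. Let $\zeta$ be given by Lemma~\ref{lem:basic}(4) for $T$, $h'$, the precision $r/2$, and starting points within $r$ of the range of $Z$.

Let $\mathcal E$ be the event that $|Y_{k_0}-Z_{k_0}|\le r$ and that, for every integer $k\le e^{h/\ep}$, the path $\sigma(B_{k+\cdot}-B_k)$ on $[0,T]$ is within $\zeta$ of $\mathcal K_{h'}$. By \eqref{eq:Schilder} and a union bound, $\PP_x(\mathcal E)\to1$.

On $\mathcal E$, suppose that $|Y_k-Z_k|\le r$ for an integer $k\in[k_0,e^{h/\ep}]$. On $[k,k+T]$, the process $Y$ is then within $r/2$ of a path of cost at most $h'$, started from $Y_k$, for the state $\omega_k$. By Lemma~\ref{lem:return}(1), $|Y_{k+j}-Z_{k+j}|\le r$ for some integer $j\in[1,T]$. We obtain return times $k_0<k_1<\cdots$, with gaps at most $T$, that go beyond $e^{h/\ep}$.

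\medskip\noindent\textbf{Step 2: the first point.} Given $\xi$, choose $T'$ with $C_0e^{-c_0T'}r<\xi/2$. By \eqref{eq:small}, for $\omega\in\Omega^{\eta_0}$,
\[
|\phi^{y,0}_s-z_s|<\xi/2\qquad\text{whenever }|y-z_0|\le r\text{ and }T'\le s\le T'+T .
\]
By continuity and compactness, this remains true near $\Omega^{\eta_0}$. So it holds for $\omega_t$ when $\sigma$ is small and $t\ge t_1$, for some $t_1\ge k_0$.

Let $t_1+T+T'\le t\le e^{h/\ep}$. On $\mathcal E$, there is a return time in $[t-T'-T,t-T']$. Suppose also that the oscillation of $\sigma B$ on $[t-T'-T,t]$ is below a suitable constant, which has probability tending to $1$ uniformly in $t$. Then Lemma~\ref{lem:basic}(4) with $u=0$ gives $|Y_t-Z_t|\le\xi$. Smaller values of $t$ are covered by the convergence on bounded intervals.

\medskip\noindent\textbf{Step 3: the second point.} Take also $h'<H_-(x)$. There is $\xi>0$ such that, for $\omega\in\Omega_x$ and $I(u)\le h'$, the path $\phi^{z_0,u}$ stays at distance at least $\xi$ from $\D^c$. Choose $r$ with $(C_{h'}+1)r<\xi$. By Lemma~\ref{lem:return}(2), the paths $\phi^{y,u}$ with $|y-z_0|\le r$ stay at distance more than $r$ from $\D^c$.

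On $[0,T]$, this remains true for $\omega$ in an open neighbourhood $\mathcal N'$ of $\Omega_x$. In Step 1, choose $\eta$ and $k_0$ so that also $\Omega_x^\eta\subset\mathcal N'$ and $\omega_t\in\mathcal N'$ for $t\ge k_0$. On $\mathcal E$, the process $Y$ is within $r/2$ of such a path on each $[k_i,k_{i+1}]$, so it stays in $\D$ on $[k_0,e^{h/\ep}]$. On $[0,k_0]$ it converges to $X^0(x)$, which stays in $\D$.
\end{proof}

We now close the loop for the nonlinear process.

\begin{prop}\label{prop:law}
Let $0<h<H_*$ and $\eta>0$. There is an admissible family of $\eta$-solutions such that $\nu^\sigma=\mu^\sigma$ on $[0,e^{h/\ep}]$ for small $\sigma$. If $R(t,[t^\theta,t])\to0$, the same holds for $h<H_*/\theta$.
\end{prop}

\begin{proof}
We may assume that $\eta$ is as small as Proposition~\ref{prop:track}(1) requires. Let
\[
S_\sigma=e^{h/\ep}\wedge\inf\{t:D_t\ge\eta\}.
\]
By \eqref{eq:D}, $S_\sigma\to\infty$ and the defect of $\mu^\sigma$ is at most $\eta$ on $[0,S_\sigma]$. Continue $\mu^\sigma$ with zero defect after $S_\sigma$. This defines an admissible family, for which $Y=X^\sigma$ on $[0,S_\sigma]$.

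Apply Proposition~\ref{prop:track}(1) at time $S_\sigma$ and integrate with respect to $m_0(\dd x)$. By dominated convergence, $X^\sigma_{S_\sigma}-Z^{\mu^\sigma}_{S_\sigma}(X_0)\to0$ in probability. The fourth moments are bounded by Lemma~\ref{lem:basic}(2), so $D_{S_\sigma}\to0$. Since $D$ is continuous, $S_\sigma=e^{h/\ep}$ for small $\sigma$. This proves the first claim. As $\eta$ is arbitrary, it also gives
\begin{equation}\label{eq:Dunif}
\sup_{t\le e^{h/\ep}}D_t\to0\qquad\text{for all }h<H_* .
\end{equation}

Now let $\theta h<H_*$. By \A{S1} and Lemma~\ref{lem:basic}(2), there is $C_1$ such that $D_t\le C_1$ whenever the defect of $\mu^\sigma$ is at most $\eta_0$ on $[0,t]$. Redefine $S_\sigma=e^{h/\ep}\wedge\inf\{t:D_t\ge C_1+1\}$. On $[0,e^{\theta h/\ep}]$ the defect tends to $0$ uniformly, by \eqref{eq:Dunif}. For $e^{\theta h/\ep}\le t\le S_\sigma$ we have $t^\theta\le e^{\theta h/\ep}$, so that
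\[
\Delta_t(\mu^\sigma)^2\le\sup_{s\le e^{\theta h/\ep}}D_s^2+(C_1+1)^2R(t,[t^\theta,t])\longrightarrow0
\]
uniformly. Hence $D_{S_\sigma}\le C_1$ and $S_\sigma=e^{h/\ep}$ for small $\sigma$. We continue $\mu^\sigma$ as before.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:Kramers}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first part follows from Propositions~\ref{prop:track}(2) and~\ref{prop:law} if $h>0$, and from the convergence on $[0,1]$ if $h\le0$.

For the second part we may take $H_+(x)<h_1<h_2<h<H_*$. For each $\omega\in\Omega_x$, some control of cost less than $h_1$ drives $z_0$ out of $\overline\D$. The same control works for nearby states and starting points. By compactness, there are $T,\xi,r>0$ and a neighbourhood $\mathcal N$ of $\Omega_x$ with the following property. If $\omega\in\mathcal N$ and $|y-z_0|\le r$, then some path from $y$ of cost at most $h_1$ gets farther than $\xi$ from $\D$ before time $T$.

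Take $\eta$ so small that $\Omega_x^\eta\subset\mathcal N$ and Proposition~\ref{prop:track}(1) applies. Use the family of Proposition~\ref{prop:law}, so that $Y=X^\sigma$ up to time $e^{h/\ep}$. Choose $t_0$ with $\omega_t\in\mathcal N$ for $t\ge t_0$ and small $\sigma$. Consider the times
\[
t_j=t_0+jT,\qquad0\le j<n=\lfloor(e^{h/\ep}-t_0)/T\rfloor,
\]
and call $j$ \emph{favourable} if $|Y_{t_j}-Z_{t_j}|\le r$.

If $j$ is favourable, then, given the past, $Y$ visits $\D^c$ during $[t_j,t_j+T]$ with probability at least $p=e^{-h_2/\ep}$. This follows from Lemma~\ref{lem:basic}(4) and \eqref{eq:Schilder}. So the probability that at least $n/2$ indices are favourable and no exit occurs is at most $(1-p)^{n/2}$. Applying Markov's inequality to the number of unfavourable indices, we get
\[
\PP_x(\tau_\sigma>e^{h/\ep})\le(1-p)^{n/2}+2\sup_{t\le e^{h/\ep}}\PP_x(|Y_t-Z_t|>r).
\]
Both terms vanish, by $np\to\infty$ and Proposition~\ref{prop:track}(1).

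For the third part, take $\widehat H(x)<h_1<h_2<h<H_*/\theta$. Fix $K>0$, and call $j$ favourable if $|Y_{t_j}|\le K$. The same argument applies, with the compact set $\Omega_x\times\overline{\mathbb B}(0,K)$ and the second claim of Proposition~\ref{prop:law}. By Lemma~\ref{lem:basic}(2), it gives $\limsup_{\sigma\to0}\PP_x(\tau_\sigma>e^{h/\ep})\le C(1+|x|^4)/K^4$. It remains to let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kramers}]
For open $E$, the function $V(\cdot\,;E)$ is upper semicontinuous. Following $z$ costs nothing, so $V(\omega;E)\le V(\Theta_s\omega;E)$. Since forward orbits are dense, $V(\cdot\,;E)$ is constant on $\Omega_x$.

In the first case, we may assume $H_-<\infty$. Paths from $z_0$ of cost at most $H_-+1$ are uniformly bounded. Every point of $E_\xi$ is within $\xi$ of $\overline\D^c$, because $\D^c$ is the closure of $\overline\D^c$. A straight segment run in time $\xi$ completes the exit at cost $O(\xi)$. Hence $H_+\le H_-$.

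In the second case, let $H_\pm(r)$ be the exponents of $\{\psi<r\}$. If $r<r'$, a uniform neighbourhood of $\{\psi\ge r'\}$ lies in $\{\psi>r\}$, so $H_+(r)\le H_-(r')$. The open intervals $(H_-(r),H_+(r))$ are therefore disjoint, and only countably many are nonempty.

The last assertion follows from Theorem~\ref{th:main}.
\end{proof}

\begin{rem}
The condition $H_+<H_*$ covers the usual Freidlin--Wentzell setting. Suppose that $\Omega$ is a single equilibrium $(\lambda,f)$ with $f$ autonomous and $H_*<\infty$. Let $\D\ni\lambda$ have compact closure in the basin of $\lambda$ for $f$, and let $K$ be a compact neighbourhood of $\overline\D$ in this basin. There is $\iota\in(0,H_*)$ such that all paths from $K$ of cost at most $\iota$ converge to $\lambda$. Take a path of cost at most $H_*+\iota/2$ that starts very near $\lambda$ and does not converge to it. It reaches $\partial K$ having spent at most $H_*-\iota/2$. By Lemma~\ref{lem:return}(2), $H_+\le H_*-\iota/2$.
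\end{rem}

\section{Application to particular models}\label{sec:appli}

To check \A{S2}, it is enough to check \eqref{eq:S2}, with uniform constants, for the states $\Theta_t\omega^{\nu,x}$ that approximate $\Omega^{\eta_0}$. Indeed, by Lemma~\ref{lem:basic}(3), the inequality passes to the limit after halving $r_0$.

\subsection{The contractive case}\label{sec:contractive}

Under the hypotheses of \cite[Theorem 1.3]{CDMTT}, Assumption \A{A} holds, and there is $\lambda$ with $F(\lambda,\delta_\lambda)=0$. Let $v(t)$ be the supremum of $\E|Z^\nu_t(X_0)-\lambda|^2$ over all $\eta$-solutions. It is locally bounded by \eqref{eq:finite}. For $\kappa<\kappa'<\rho$, the inequalities \eqref{eq:C} and \eqref{eq:convex} give
\[
v(t)\le e^{-2\rho t}v(0)+\int_0^te^{-2\rho(t-s)}\Big(2\kappa'\int_0^sv(r)R(s,\dd r)+C\eta^2\Big)\dd s .
\]
So $v$ is bounded. By \A{A3}, $\limsup v\le(\kappa'/\rho)\limsup v+C\eta^2$, whence $\limsup v=O(\eta^2)$. It follows that \A{S1} holds and that $\Omega$ is the single state $(\lambda,F(\cdot,\delta_\lambda))$, with $G=\R^d$. The inequality \eqref{eq:C} with $\mu=\nu$ gives \A{S2} and $H_*=\infty$.

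It is shown in \cite{CDMTT} that $X^0$ stays in $\D$. Assumption \A{K} of that paper provides inner and outer approximations $\D_{i,\xi}$ and $\D_{e,\xi}$ of $\D$, with margin $\xi$. For these, the linear process with drift $F(\cdot,\delta_\lambda)$ is assumed to have exponents $H_{i,\xi}$ and $H_{e,\xi}$ that tend to $H$. Theorem~\ref{th:main}, applied to this linear process, gives
\[
H_{i,\xi}\le H_+(\D_{i,\xi})\le H_-(\D)\le H_+(\D)\le H_-(\D_{e,\xi})\le H_{e,\xi},
\]
where the argument now indicates the domain. Hence $H_-=H_+=H$. Integrating Theorem~\ref{th:main} with respect to $m_0$, we recover \cite[Theorem 1.3]{CDMTT}.

\subsection{Stable equilibria}

\begin{proof}[Proof of Theorem~\ref{th:eq}]
\textbf{Step 1: local contraction.} Take a quadratic Lyapunov function for $\sA_i$. By continuity of $\nabla_xF$, the inequality \eqref{eq:S2} holds for paths that stay near $\lambda_i$, as long as $\nu_t$ stays near $m_\infty$. Since $|F(\lambda_i,\nu_t)|\le L\W(\nu_t,m_\infty)$, the same Lyapunov function gives
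\begin{equation}\label{eq:trap}
|Z^\nu_t(x)-\lambda_i|\le Ce^{-c(t-s)}|Z^\nu_s(x)-\lambda_i|+C\sup_{[s,t]}\W(\nu_\cdot,m_\infty),
\end{equation}
provided $|Z_s^\nu(x)-\lambda_i|$ and the supremum are small enough. By \A{A3}, $\mu^0_t\to m_\infty$. So a trajectory $X^0(x)$ that is near $\lambda_i$ at a late time converges to $\lambda_i$. Hence $m_0(G_i)=p_i$.

\medskip\noindent\textbf{Step 2: approximate solutions.} We claim that for each small $\beta>0$ there are $\eta,T_1$ such that every $\eta$-solution satisfies $\W(\nu_t,m_\infty)\le2\beta$ for $t\ge T_1$.

Let $\beta'$ be much smaller than $\beta$. We make the following choices in order; the constants in $O(\cdot)$ and $o(\cdot)$ below do not depend on them.
\begin{itemize}
\item By Egorov's theorem, take compact sets $K_i\subset G_i$ on which $X^0_t\to\lambda_i$ uniformly, with $m_0(G_i\setminus K_i)\le\beta'^4$.
\item Take $T_0$ such that $|X^0_t-\lambda_i|\le\beta'$ on $K_i$ and $\W(m^0_t,m_\infty)\le\beta'$ for $t\ge T_0$.
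\item Take $T_1>T_0$ such that $R(t,[0,T_0])\le\beta'^2$ for $t\ge T_1$.
\item By \eqref{eq:Zlip} and \eqref{eq:finite}, take $\eta\le\beta'$ such that every $\eta$-solution has $\W(\nu_t,\mu_t^0)\le\beta'$ and $\sup_x|Z^\nu_t(x)-X^0_t(x)|\le\beta'$ on $[0,T_1+1]$.
\end{itemize}
Let $\nu$ be an $\eta$-solution, $Z=Z^\nu$ and $m_t=\mathcal L(Z_t(X_0))$. Set
\[
S=\inf\{t\ge T_0:\W(m_t,m_\infty)\ge\beta\}>T_1+1 .
\]
On $[T_1,S]$ we have $\W(\nu_t,m_\infty)\le\beta+O(\beta')\le2\beta$. It is thus enough to show that $S=\infty$.

Up to time $S$, the flow $\nu$ is bounded by a fixed constant, and hence so is $\E|Z_t(X_0)|^4$. Let $m^i_t$ be the law of $Z_t(X_0)$ given $X_0\in K_i$, and let $\nu^i_t=\int m^i_sR(t,\dd s)$. By the Cauchy--Schwarz inequality, $\W(m_t,\sum_ip_im^i_t)=O(\beta')$. Consequently $\W(\nu_t,\sum_ip_i\nu^i_t)=O(\beta')$.

By \eqref{eq:trap}, $|Z_t(x)-\lambda_i|=O(\beta)$ for $x\in K_i$ and $T_0\le t\le S$. So $\W(\nu_t^i,\delta_{\lambda_i})=O(\beta)$ on $[T_1,S]$. Let $\bar z_t\in\R^{kd}$ have components $\bar z^i_t=\int(y-\lambda_i)m^i_t(\dd y)$. By \eqref{eq:diff} and the continuity of $\nabla_xF$, uniformly in $x\in K_i$ and $t\in[T_1,S]$,
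\begin{equation}\label{eq:linearized}
\dot Z_t(x)=\sA_i(Z_t(x)-\lambda_i)+\Big(\sB\int_0^t\bar z_sR(t,\dd s)\Big)_i+o(\beta)+O(\beta').
\end{equation}

Let $\chi$ be $0$ before $T_1$, $1$ after $T_1+1$, and affine in between. Average \eqref{eq:linearized} over $K_i$. We find that $y=\chi\bar z$ solves \eqref{eq:L} on $[0,S]$ with
\[
e_t=\chi_t\big(o(\beta)+O(\beta')\big)+\dot\chi_t\bar z_t+\sB\int_0^t(\chi_t-\chi_s)\bar z_sR(t,\dd s).
\]
This vanishes for $t<T_1$. For $t\ge T_1$, the last two terms involve $\bar z$ only on $[0,T_1+1]$. They are $O(\beta')$, since $\bar z=O(\beta')$ on $[T_0,T_1+1]$ and $R(t,[0,T_0])\le\beta'^2$. By \A{L}, $\bar z=o(\beta)+O(\beta')$ on $[T_1,S]$.

Subtracting the average from \eqref{eq:linearized}, we see that $v=Z(x)-\lambda_i-\bar z^i$ solves $\dot v=\sA_iv+o(\beta)+O(\beta')$, with $v_{T_1}=O(\beta')$. Since $\sA_i$ is Hurwitz, $v$ obeys the same bound as $\bar z$. Thus $\W(m_t,m_\infty)=o(\beta)+O(\beta')\le\beta/2$ on $[T_1,S]$, if $\beta$ and then $\beta'$ are small enough. By continuity, $S=\infty$.

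\medskip\noindent\textbf{Step 3: conclusion.} The claim gives \A{S1}. Let $x\in G_i$, and choose $s\ge T_1$ with $|X^0_s(x)-\lambda_i|<\beta$. The same inequality holds for $Z^\nu_s(x)$ if $\nu$ is close enough to $\mu^0$ on $[0,s]$. Then \eqref{eq:trap} keeps $Z^\nu(x)$ within $O(\beta)$ of $\lambda_i$ forever. Step 1 now gives \A{S2}, and letting $\beta\to0$ identifies $\Omega_x$.
\end{proof}

\begin{prop}\label{prop:L}
Let $\sA$ be Hurwitz. Then \A{L} holds in each of the following cases:
\begin{enumerate}
\item $R(t,\cdot)=\delta_t$ and $\sA+\sB$ is Hurwitz;
\item $R$ is of the form \eqref{eq:w} and $-\sA^{-1}(\sA+\sB)$ is Hurwitz;
\item $R$ is arbitrary and $\int_0^\infty\|e^{s\sA}\sB\|\dd s<1$.
\end{enumerate}
\end{prop}

\begin{proof}
The first and third cases follow from the variation of constants formula. In the second, set $v_t=\int y_sR(t,\dd s)$, $q=y+\sA^{-1}\sB v$ and $\gamma_t=w(t)/\int_0^tw\le1/t$. Then
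\[
\dot v=\gamma_t\big(q-\sA^{-1}(\sA+\sB)v\big),\qquad\dot q=\sA q+e+\sA^{-1}\sB\dot v .
\]
Write $\|\cdot\|$ for the supremum over $[T,t]$. In the time variable $\int\gamma$, the first equation gives $\|v\|\le C(|v_T|+\|q\|)$. The second gives $\|q\|\le C(|q_T|+\|e\|+T^{-1}(\|q\|+\|v\|))$. Here $C$ does not depend on $T$. We fix $T$ large to absorb the last term, and use Gr\"onwall's lemma on $[0,T]$.
\end{proof}

\subsection{Oscillating states}

\begin{proof}[Proof of Theorem~\ref{th:osc}]
We use two facts about a trajectory $y$ of $\dot y=F(y,\nu_t)$.

\emph{(a)} There is $r_0>0$ such that, as long as $\dist(y_t,\Lambda)\le r_0$ and $\W(\nu_t,\delta_{y_t})\le r_0$, the inequality \eqref{eq:S2} holds for paths within $r_0$ of $y$. Indeed, choose a time $T_*$ at which the resolvents of the linear equations along $\Lambda$ have norm at most $1/4$. On each interval of length $T_*$, the trajectory $y$ is within $O(r_0)$ of an orbit $z$ in $\Lambda$. The difference of the two paths then solves a linear equation whose matrix is uniformly close to $\nabla_xF(z_t,\delta_{z_t})$. For small $r_0$, it shrinks by a factor $1/2$ over the interval.

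\emph{(b)} For each $\beta>0$ there is $\beta_1\in(0,\beta)$ such that, if $y$ starts in $\Lambda$, it stays within $\beta$ of $\Lambda$ as long as $\W(\nu_t,\delta_{y_t})\le2\beta_1$. This is the classical stability under persistent perturbations. Indeed, for some $r>0$ and $T_{**}$, the unperturbed flow keeps the $r$-neighbourhood of $\Lambda$ within $\beta/2$ of $\Lambda$, and maps it into the $r/2$-neighbourhood at time $T_{**}$. Continuous dependence on successive intervals of length $T_{**}$ gives the claim.

Fix $\beta$ small compared with $r_0/C_0$, and let $\beta_2$ be much smaller than $\beta_1$. Choose $T$ and $y_T\in\Lambda$ with $\W(m^0_T,\delta_{y_T})\le\beta_2$. For an $\eta$-solution $\nu$, let $y$ be the trajectory started from $y_T$ at time $T$, and put $v_t=\|Z^\nu_t(X_0)-y_t\|_{L^2}$. Take $\eta\le\beta_1$ so small that $v_T\le2\beta_2$ and $\nu$ is within $1$ of $\mu^0$ on $[0,T]$. Let $S=\inf\{t\ge T:v_t\ge\beta_1\}$.

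On $[T,S]$, we have $\W(\nu_t,\delta_{y_t})\le2\beta_1$, so (b) and then (a) apply. The particles that are within $\sqrt{\beta_2}$ of $y_T$ at time $T$ remain within $C_0\sqrt{\beta_2}$ of $y$. The others have mass at most $4\beta_2$, and the fourth moments are bounded by Lemma~\ref{lem:basic}(2). Hence $v_t\le C\beta_2^{1/4}<\beta_1$ on $[T,S]$, and $S=\infty$. This proves \A{S1}.

For $\nu=\mu^0$, the argument shows that $\limsup_t\W(m^0_t,\delta_{X^0_t(x)})\le C\beta_2^{1/4}$ outside a set of mass $4\beta_2$. As $\beta_2$ is arbitrary, $m_0(G)=1$.

Let $x\in G$, and choose $s\ge T$ with $\W(m^0_s,\delta_{X_s^0(x)})<\beta_1$. If $\nu$ is close enough to $\mu^0$ on $[0,s]$, then $|Z^\nu_s(x)-y_s|\le2\beta_1$. By (a), $Z^\nu(x)$ stays within $2C_0\beta_1$ of $y$ forever, and \A{S2} follows. As $\beta\to0$, the portions of $y$ of any fixed length approach orbits in $\Lambda$. Hence $\Omega\subset\widetilde\Lambda$.

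Finally, the shift on $\widetilde\Lambda$ is conjugate to the flow on $\Lambda$. If the latter is minimal, the nonempty compact forward invariant set $\Omega_x$ equals $\widetilde\Lambda$.
\end{proof}

\subsection{Overdamped and kinetic Langevin diffusions}

In the overdamped case $M=\mathrm{Id}$. In the kinetic case the state variable is $(q,v)$, the drift is $(v,-\nabla U(q)+\nabla W*\mu(q)-\gamma v)$, and $M=\operatorname{diag}(0,\sqrt\gamma\,\mathrm{Id})$. The convolution acts on the position marginal.

Let $P=\nabla^2U_\lambda(\lambda)$ and $P_0=\nabla^2U(\lambda)$, both positive definite. In the overdamped case, $\sA=-P$ and $\sA+\sB=-P_0$. In the kinetic case,
\[
\sA=\begin{pmatrix}0&\mathrm{Id}\\-P&-\gamma\,\mathrm{Id}\end{pmatrix},\quad
\sA+\sB=\begin{pmatrix}0&\mathrm{Id}\\-P_0&-\gamma\,\mathrm{Id}\end{pmatrix},\quad
\sA^{-1}(\sA+\sB)=\begin{pmatrix}P^{-1}P_0&0\\0&\mathrm{Id}\end{pmatrix}.
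\]
The spectrum of $P^{-1}P_0$ is positive. So the first two cases of Proposition~\ref{prop:L} apply to both dynamics, as announced in Section~\ref{sec:discussion}.

\begin{proof}[Proof of Corollary~\ref{cor:dw}]
The field $F(\cdot,\delta_0)$ is a bounded perturbation of a linear Hurwitz field, so \A{A} holds. Theorem~\ref{th:eq} applies with $m_\infty=m_0$. It remains to compute the exponents of $\D=\{q<c\}$, which is classical \cite{FW,Fre}.

Let $\mathcal H=U_\lambda(q)-U_\lambda(-1)$, plus $v^2/2$ in the kinetic case. Along controlled paths, $\mathcal H(\phi_t)\le\mathcal H(\phi_0)+I(u)$. A path that starts near the equilibrium and costs less than $H(\alpha)$ thus stays in a compact part of its basin. It converges, since the remaining cost tends to $0$. So $H_*\ge H(\alpha)$. The same inequality gives $H_-\ge\max_{[-1,c]}U_\lambda-U_\lambda(-1)$.

Conversely, the free path started at rest from $q\in(-1,q_-)$ converges to the equilibrium at $-1$. Its time reversal, with the velocity reversed, is a controlled path of cost $U_\lambda(q)-U_\lambda(-1)$. Moreover, two points near an equilibrium can be joined in unit time at small cost. For $c<q_-$, this gives $H_+\le U_\lambda(c)-U_\lambda(-1)<H_*$. The first assertion follows from Theorem~\ref{th:main}.

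Let $q_-\le c<q_+$. Every free path converges to one of the three equilibria. The one at $q_+$ lies outside $\overline\D$. From near the saddle, an arbitrarily small cost leads to the basin of $q_+$. From near $-1$, one gets near the saddle at a cost arbitrarily close to $H(\alpha)$. Hence $\widehat H\le H(\alpha)\le\min(H_-,H_*)$. Since $\int_0^tw=\log\log(e+t)$, we have $R(t,[t^{1/2},t])\to0$. The first and third parts of Theorem~\ref{th:main} conclude the proof.
\end{proof}

\subsection{Two counterexamples}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
In both examples $X^\sigma=z+Y$, where $z_t=\E X_t^\sigma$ does not depend on $\sigma$ and $\dd Y=-Y\dd t+\sigma\dd B$ with $Y_0=0$. We will have $|z|\le3/2$. There will be times $t_n$ with $\log t_{n+1}/\log t_n\to\infty$, and numbers $s_n$ that alternate between two values $\pm c$ with $0<c\le1$, such that the following holds. For each $\xi>0$ there is $T$ with
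\begin{equation}\label{eq:epochs}
|z^1_t-s_n|\le\xi\quad\text{on }[t_n+T,t_{n+1}-T],\qquad\text{for large }n .
\end{equation}

Take $\ep_n=(\log t_n\log t_{n+1})^{-1/2}$, so that $\ep_n\log t_n\to0$ and $\ep_n\log t_{n+1}\to\infty$. The hitting time of $-r$ by the Ornstein--Uhlenbeck process $Y^1$ obeys Kramers' law with exponent $r^2/2$. So, with probability tending to $1$, $Y^1$ stays above $-1/4$ until time $t_n+T$, and $\tau_{\sigma_n}$ lies between the hitting times of $-(2+s_n)\pm\xi$ by $Y^1$. Therefore $\ep_n\log\tau_{\sigma_n}-(2+s_n)^2/2\to0$ in probability, which gives the two limits $(2\pm c)^2/2$.

\medskip\noindent\textbf{First example.} Let $t_0=0$ and $t_n=e^{(n+1)!}$ for $n\ge1$. Take $R(t,\cdot)=\delta_{t_n}$ for $t_n\le t<t_{n+1}$, and $m_0=\delta_1$. On $[t_n,t_{n+1}]$ we have $\dot z=-z-z_{t_n}$, so
\[
z_t=z_{t_n}\big(2e^{-(t-t_n)}-1\big).
\]
The sign of $z_{t_n}$ alternates, and $|z_{t_n}|$ decreases to $c=\prod_n(1-2e^{-(t_{n+1}-t_n)})>0$. This gives \eqref{eq:epochs}. Young's inequality gives \eqref{eq:C} with $\rho=\kappa=1/2$.

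\medskip\noindent\textbf{Second example.} Let $\chi(s)=\exp(-e^{1/|s|})$, with $\chi(0)=0$. Let $g$ be a smooth, compactly supported field on $\R^2$ whose flow, in polar coordinates on the annulus $1/2\le r\le3/2$, is
\[
\dot\vartheta=\sin^2\vartheta+\chi(r-1),\qquad\dot r=-(r-1)\dot\vartheta .
\]
Put $F(x,\mu)=\bar\mu-x+g(\bar\mu)$, where $\bar\mu$ is the mean of $\mu$, and start from $r=3/2$, $\vartheta=0$. Then $\dot z=g(z)$. The unit circle $\Lambda$ is asymptotically stable, Theorem~\ref{th:osc} applies, and $H_*=\infty$.

Along the orbit, $r-1=e^{-\vartheta}/2$, so $\dot\vartheta=\sin^2\vartheta+\chi_\vartheta$ with $\chi_\vartheta=\exp(-e^{2e^\vartheta})$. Let $t_n$ be the time at which $\vartheta=(n-\frac12)\pi$. Between $t_n$ and $t_{n+1}$, the angle spends a time at most $\pi/\sin^2\xi$ at distance more than $\xi$ from $n\pi$. This gives \eqref{eq:epochs} with $s_n=(-1)^n$.

Since $\dot\vartheta\ge\chi_\vartheta$, we have $t_n\le n\pi/\chi_{(n-1/2)\pi}$. Since $\dot\vartheta\le2\chi_{n\pi}$ for $\vartheta\in[n\pi,n\pi+\sqrt{\chi_{n\pi}}]$, we have $t_{n+1}\ge\frac12\chi_{n\pi}^{-1/2}$. Hence $\log t_{n+1}/\log t_n\to\infty$, and the two limits are $1/2$ and $9/2$.

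For a state in $\Omega$, the trajectory lies on $\Lambda$, and $v=\phi-z$ solves $\dot v=-v+u$. The least cost for $v^1$ to go from $0$ to $-r$ is $r^2/2$. Therefore $1/2\le H_-\le H_+\le9/2$. By Theorem~\ref{th:main}, both limits belong to $[H_-,H_+]$. So $H_-=1/2$ and $H_+=9/2$.
\end{proof}

\end{document}
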